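\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Boundedness and grow-up with a localized reaction]{A short proof of boundedness and grow-up for a quasilinear heat equation with a localized reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
u_t=(u^m)_{xx}+a(x)u^p,
$$
where $m,p>0$ and $a$ is the indicator function of a bounded interval. Ferreira and de Pablo showed that global solutions are bounded when $p>p_0=\max\{1,\frac{m+1}2\}$, that every solution grows up when $p\le p_0$, and found the grow-up rates. We give simpler proofs of these results. Boundedness comes from a pointwise inequality which bounds the energy dissipation from below. No Fujita theorem, concavity argument or rescaling limit is needed. Grow-up and its rates follow by comparison, mostly with a single family of barriers. The bound obtained depends only on the size of the datum, and the rates hold without decay hypotheses.
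\end{abstract}

\maketitle

\section{Introduction}

Let $m,p,L>0$, and let $a$ be the indicator function of $I=(-L,L)$. We deal with the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
u_t=(u^m)_{xx}+a(x)u^p, & x\in\R,\ t>0,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
As in \cite{FP}, the datum $u_0\in L^1(\R)\cap L^\infty(\R)$ is continuous, nonnegative, and positive on $\overline I$. Solutions are continuous nonnegative weak solutions, bounded on $\R\times[0,T]$ for each $T$ below the maximal existence time. A global solution which is unbounded is said to \emph{grow up}.

The study of critical exponents for such problems goes back to Fujita \cite{Fu}; see also the book \cite{SGKM}. For a localized reaction it was carried out in \cite{BZZ,FPV,Pi}. Finite time blow-up can occur exactly when $p$ exceeds
$$
p_0=\max\Big\{1,\frac{m+1}2\Big\},
$$
and it always occurs if $p_0<p\le m+1$. The global solutions were described by Ferreira and de Pablo \cite{FP}, who also treated higher dimensions \cite{FP2} and a reaction on a half-line \cite{FP3}. Our aim is a simpler proof of their one-dimensional results. The main one is the dichotomy given by the next two theorems.

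\begin{teo}\label{T1}
If $p>p_0$, every global solution of \eqref{P} is bounded. The bound depends only on $m,p,L$ and on upper bounds for $\|u_0\|_1$ and $\|u_0\|_\infty$.
\end{teo}

\begin{teo}\label{T2}
If $p\le p_0$, the solution of \eqref{P} is global, and $u(\cdot,t)\to\infty$ locally uniformly in $\R$ as $t\to\infty$.
\end{teo}

We turn to the rates. We write $f\sim g$ when $f/g$ stays between two positive constants for large $t$.

\begin{teo}\label{T3}
If $p<p_0$, then on compact subsets of $I$
$$
u(x,t)\sim t^\alpha,\qquad \frac1\alpha=\max\{1-p,\ m+1-2p\}.
$$
\end{teo}

The exponent has a heuristic explanation, which also guides the choice of barriers. Suppose that $u$ has a large height $h$ on $I$. If $p>m$, diffusion is negligible there and $h'\approx h^p$. If $p<m$, the mass produced leaves $I$ with a flux of order $h^p$, so $u$ has width $h^{m-p}$. Then $(h^{1+m-p})'\approx h^p$, that is, $h'\approx h^{2p-m}$. The relevant law is linear precisely when $p=p_0$.

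\begin{teo}\label{T4}
Let $p=p_0$.
\begin{enumerate}
\item If $m<1$, then $u(x,t)\sim e^t$ on compact subsets of $I$.
\item If $m=1$, then $u(x,t)\sim e^{\lambda_0t}$ on compact subsets of $\R$, where $\lambda_0\in(0,1)$ is defined by $L=\arcsin(\sqrt{\lambda_0})/\sqrt{1-\lambda_0}$.
\item If $m>1$, then $t^{-1}\log u(x,t)\to\beta_*L^2$ locally uniformly in $\R$, where $\beta_*>0$ depends only on $m$.
\end{enumerate}
\end{teo}

The last result concerns the points where there is no reaction.

\begin{teo}\label{T5}
\begin{enumerate}
\item If $p\le m$ and $p<p_0$, then $u(x,t)\sim t^{\frac1{m+1-2p}}$ on compact subsets of $\R$.
\item If $m<p\le p_0$, then $u(x,t)\sim t^{\frac1{1-m}}$ on compact subsets of $\{|x|>L\}$.
\end{enumerate}
\end{teo}

These are Theorems 1.1--1.5 of \cite{FP}, with two additions. The bound in Theorem~\ref{T1} is uniform, and the decay conditions on $u_0$ used there for Theorems~\ref{T4}(2) and \ref{T5}(2) are dropped. The latter result is stated in \cite{FP} for $x\notin I$ and proved for $|x|>L$. Remark~\ref{R} shows that the endpoints must be left out.

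In \cite{FP}, Theorem~\ref{T1} is reduced to $p>m+1$ by the Fujita theorem quoted above. It is then obtained from the concavity method and Giga's rescaling argument \cite{Gi}, whose limit is a stationary solution that cannot exist. Earlier energy methods for nonlinear diffusion can be found in \cite{Fi}. We keep Giga's underlying idea that a large solution must dissipate energy, but we prove it at each fixed time by integrating one pointwise inequality. This treats all $p>p_0$ together and replaces all three ingredients. The multiplier we use, $((u^m)_x)^2/u$, is of the kind found in the integral estimates of Gidas and Spruck \cite{GS}, in their parabolic versions \cite{AS,BV}, and in Bernis' inequalities \cite{Be}.

The proof of Theorem~\ref{T2} in \cite{FP} uses the Fujita theorem again, together with a reduction to symmetric solutions and a stabilization argument. The rates then require several further constructions and two phase plane analyses. We obtain grow-up and most of the rates from the same barrier. It is a variant of the one in \cite[Section 3.3]{FP}, where a self-similar solution is matched with a parabola, and the shooting for $p=p_0>1$ also comes from there. Apart from the linear case, where we use the spectral theorem, the only outside tools are the basic facts on weak solutions recalled in the Appendix.

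Section~\ref{S2} contains the proofs of Theorems~\ref{T1} and~\ref{T2}, and Section~\ref{S3} those of the rates.

\section{Grow up}\label{S2}

\subsection{Boundedness for $p>p_0$}

Put
$$
\sigma=3\min\Big\{p,\frac{m+p}2\Big\}-1,
$$
and note that $\sigma>p-1$. The next lemma is about functions of $x$ alone. In the application, $g$ will be $u_t$ and $D$ the energy dissipation.

\begin{lema}\label{L1}
Let $p>p_0$ and $J=(-n,n)\supset I$. Let $u>0$ on $\overline J$, with $v=u^m\in H^2(J)$ and $v'(\pm n)=0$. Set
$$
g=v''+au^p,\qquad D=m\int_Ju^{m-1}g^2,\qquad M=\max_{\overline I}u .
$$
If $M\ge1$, then
\begin{equation}\label{key}
M^\sigma\le CD,\qquad \int_Iu^{m+p}\le CD^\theta,
\end{equation}
where $C>0$ and $\theta\in(0,1)$ depend only on $m,p,L$.
\end{lema}

\begin{proof}
Since $u'=u^{1-m}v'/m$, Young's inequality gives
$$
\Big(\frac{(v')^3}{3u}\Big)'+au^{p-1}(v')^2
=\frac{(v')^2}{u}\,g-\frac{(v')^4}{3mu^{m+1}}
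\le\frac34\,mu^{m-1}g^2 .
$$
Integrate over $(-n,x)$, over $(x,n)$ and over $J$. With $S=(DM)^{1/3}$ we get
\begin{equation}\label{slope}
|v'|\le2S\quad\text{on }\overline I,\qquad \int_Iu^{p-1}(v')^2\le D .
\end{equation}
Next multiply the identity $u^p=g-v''$, valid in $I$, by $u^{m+p-1}$:
$$
Q:=\int_Iu^{m+2p-1}
=\int_Iu^{m+p-1}g+\frac{m+p-1}m\int_Iu^{p-1}(v')^2-\Big[u^{m+p-1}v'\Big]_{-L}^L .
$$
The first term on the right is at most $Q/2+D/(2m)$. Hence, by \eqref{slope},
\begin{equation}\label{Q}
Q\le C(D+M^{m+p-1}S)=C\,\frac SM\,(S^2+M^{m+p}).
\end{equation}

Let $\Lambda=\min\{M^p,M^{(m+p)/2}\}$. The first inequality in \eqref{key} says that $\Lambda\le CS$, so in proving it we may assume $S\le\Lambda/(4L)$. Take a subinterval of $\overline I$ of length $L\Lambda M^{-p}\le L$ containing a point where $u=M$. On it, by \eqref{slope},
$$
v\ge M^m-2SL\Lambda M^{-p}\ge M^m-\tfrac12\Lambda^2M^{-p}\ge\tfrac12M^m .
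$$
Thus $Q\ge c\Lambda M^{m+p-1}$. On the other hand $S^2\le CM^{m+p}$, so \eqref{Q} gives $Q\le CSM^{m+p-1}$. Therefore $\Lambda\le CS$.

If $p\le m$, the second inequality in \eqref{key} follows from the first, with $\theta=\frac{m+p}{3p-1}$. This is less than $1$ because $p>\frac{m+1}2$. If $p>m$, then $M^{m+p}=\Lambda^2\le CS^2$, and \eqref{Q} becomes $Q\le CD$. H\"older's inequality gives the result with $\theta=\frac{m+p}{m+2p-1}$, which is less than $1$ because $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $T\ge1$. By the usual approximation (see the Appendix), we may assume that $u$ is a positive strong solution in $J\times(0,T+1)$, $J=(-n,n)$, with zero flux at $\pm n$. We must bound $u$ up to time $T$ independently of $n$ and $T$. Constants will depend only on the quantities listed in the theorem. With $v=u^m$, the energy
$$
E(t)=\frac12\int_Jv_x^2-\frac m{m+p}\int_Iu^{m+p}
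$$
satisfies $E'=-m\int_Ju^{m-1}u_t^2=-D$, and Lemma~\ref{L1} applies for almost every $t$.

Let $A=2(\|u_0\|_\infty+1)$ and $\tau=A^{1-p}/2$. Comparison with $A/2+A^pt$ gives $u\le A$ for $t\le\tau$. Multiplying the equation by $v$ then yields $\int_0^\tau\int_Jv_x^2\le C$, so $E(t_0)\le C$ for some $t_0\in(0,\tau)$.

\textsc{Step} $i)$ \emph{The total dissipation is bounded.} Let $G(t)=\int_{t_0}^tD$. By the second inequality in \eqref{key}, or trivially if $M<1$,
$$
G(t)=E(t_0)-E(t)\le C+\int_Iu^{m+p}\le B+B\,G'(t)^\theta
$$
for some constant $B$. If $Y=G-B$ is positive at time $T$, then $Y'\ge(Y/B)^{1/\theta}$ on $(T,T+1)$. Integrating, $Y(T)^{1-1/\theta}\ge(1/\theta-1)B^{-1/\theta}$. Since $\theta<1$, we have $G(T)\le C$ in either case.

\textsc{Step} $ii)$ \emph{The dissipation controls the maximum.} Let $U$ be the maximum of $u$ on $\overline J\times[t_0,T]$, and let $\kappa=(p-\sigma)_+<1$. With the constant $C$ of \eqref{key}, put
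$$
\psi(t)=A+CU^\kappa G(t).
$$
If $x\in I$ and $u(x,t)>\psi(t)$, then $1\le M(t)\le U$, and so
$$
u^p\le M^p\le U^\kappa M^\sigma\le CU^\kappa D=\psi'.
$$
Outside $I$ we have $au^p=0\le\psi'$. Multiplying the equation by $(u-\psi)_+$ we find
$$
\frac12\frac d{dt}\int_J(u-\psi)_+^2\le\int_J(u-\psi)_+(au^p-\psi')\le0 .
$$
Hence $u\le\psi$ for $t_0\le t\le T$. By Step $i)$ this gives $U\le A+CU^\kappa$, and so $U\le C$.
\end{proof}

\subsection{Grow-up for $p\le p_0$}

From now on $p\le p_0$, and
$$
\mu=(m-p)_+,\qquad \nu=m-2\mu=\min\{m,2p-m\}\le1 .
$$
For $s>0$ we consider the profile $F=F_s$ given by
\begin{equation}\label{F}
(F^m)''=F-\mu\xi F',\qquad F(0)=1,\qquad (F^m)'(0)=-s,
\end{equation}
an equation studied for $m>1$ in \cite{GP}. We follow $F$ as long as $F>0>F'$. We call $s$ \emph{crossing} if $F$ reaches zero at a finite point $\xi_s$, and \emph{turning} if $F'$ vanishes at a finite point $\xi_s$ with $F(\xi_s)>0$. In both cases we continue $F$ by the constant $F(\xi_s)$.

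\begin{lema}\label{L2}
Every $s\ge2+\mu$ is crossing, with $\xi_s\le1$. Every $s$ with $s^2<\frac{2m}{m+1}$ is turning. If $m>1$ and $\mu>0$, every $s>0$ is crossing or turning.
\end{lema}

\begin{proof}
Let $P=-(F^m)'$. While $F>0>F'$, equation \eqref{F} gives $P'\le-F$ and
$$
P=s+\mu\xi F-(1+\mu)\int_0^\xi F\ge s-(1+\mu)\xi .
$$
If $s\ge2+\mu$, then $P\ge1$ for $\xi\le1$, which proves the first claim.

Multiplying $P'\le-F$ by $P$ gives $P^2\le s^2-\frac{2m}{m+1}(1-F^{m+1})$. If $s^2<\frac{2m}{m+1}$, then $F$ stays above a positive constant, and $P'\le-F$ forces $P$ to vanish.

Finally, suppose that $F>0>F'$ on $(0,\infty)$. Then $P$ and $F$ tend to zero, and integrating \eqref{F} over $(\xi,\infty)$ gives $P\ge\mu\xi F$. If $m>1$ and $\mu>0$, this means $(F^{m-1})'\le-c\,\xi$, which is impossible.
\end{proof}

Let $\rho(x)=x^2/(2L)$ in $I$ and $\rho(x)=|x|-L/2$ outside $I$, so that $\rho\in C^1$ and $\rho''=a/L$. Given $h_0,R_0>0$, our barrier is
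\begin{equation}\label{w}
w(x,t)=h(t)\,F_s\Big(\frac{\rho(x)}{R(t)}\Big),\qquad
R=R_0\Big(\frac h{h_0}\Big)^\mu,\qquad h'=\frac{h^m}{R^2},\quad h(0)=h_0 .
\end{equation}
Thus $h'=ch^\nu$ with $c=h_0^{2\mu}R_0^{-2}$. The function $h$ is global and increases to infinity, and $h\sim t^{1/(1-\nu)}$ if $\nu<1$. The role of $w$ is decided by the initial ratio of outgoing flux to reaction,
$$
q=\frac{s\,h_0^{m-p}}{LR_0}.
$$

\begin{lema}\label{L3}
Given $s,\varepsilon>0$ there is $R_*$ such that the following holds for $R_0\ge R_*$.
\begin{enumerate}
\item If $s$ is crossing and $q\le1-\varepsilon$, then $w$ is a subsolution of the equation in \eqref{P}.
\item If $s$ is turning, $p<m$ and $q\ge1+\varepsilon$, then $w$ is a supersolution.
\end{enumerate}
\end{lema}

\begin{proof}
Where $\xi=\rho/R<\xi_s$ we have $w_t=h'(F-\mu\xi F')=h^mR^{-2}(F^m)''$, so
$$
w_t-(w^m)_{xx}-aw^p=\frac{h^m}{R^2}\big(1-(\rho')^2\big)(F^m)''-a\Big(\frac{h^m}{LR}(F^m)'+h^pF^p\Big).
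$$
This vanishes outside $I$. In $I$ we have $\xi\le L/(2R)$, and for large $R$ the right-hand side equals
$$
h^p\Big[\frac{s\,h^{m-p}}{LR}\big(1+O(R^{-1})\big)-1+O(R^{-1})\Big],
$$
with constants depending only on $m,p,L,s$. Now $R\ge R_0$, and $sh^{m-p}/(LR)\le q$ with equality if $p\le m$. This gives the required sign.

In the crossing case, $w=0$ for $\xi\ge\xi_s$, and a jump of $(w^m)_x$ at $\xi=\xi_s$ can only add a nonnegative measure to $(w^m)_{xx}$. In the turning case there is no jump, and $w_t>0=(w^m)_{xx}$ for $\xi>\xi_s$.
\end{proof}

To place a subsolution below $u$ we first let the solution spread, as is customary in results of Fujita type \cite{SGKM}. Only the diffusion is used here.

\begin{lema}\label{L4}
Let $u$ be global and $1<k\le2$. Then $u>0$ on $\overline I\times[0,\infty)$, and there is $c>0$ such that for every large $R_0$ there is a time $t_1$ with
$$
u(x,t_1)\ge cR_0^{-k}\qquad\text{for }|x|\le R_0+L .
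$$
\end{lema}

\begin{proof}
Let $f$ be the even solution of $(f^m)''+\xi f'+kf=0$ with $f(0)=1$. Since $(f^m)'=-\xi f-(k-1)\int_0^\xi f$, it decreases to zero at a finite point $\xi_0$. Extend it by zero and set
$$
z=\delta r^{-k}f(x/r),\qquad r'=(\delta r^{-k})^{m-1}/r .
$$
The function $r(t)$ is global, because $k(1-m)-1<1$, and increases to infinity. We have $z_t=(z^m)_{xx}$ where $z>0$, and $z^m$ has convex corners at the ends of its support. So $z$ is a subsolution of the pure diffusion equation, of which $u$ is a supersolution.

Choose $r(0)\xi_0$ slightly larger than $L$, and $\delta$ small, so that $z(\cdot,0)\le u_0$. Then $u\ge z$, which is positive on $\overline I$. Take as $t_1$ the time at which $r\xi_0=2(R_0+L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\textsc{Step} $i)$ \emph{Global existence.} If $p\le1$, comparison with a solution of $y'=y^p$ gives
\begin{equation}\label{flat}
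u\le C(1+t)^{\frac1{1-p}}\quad(p<1),\qquad u\le Ce^t\quad(p=1).
\end{equation}
If $p<m$, take $s$ turning and $R_0=sh_0^{m-p}/(2L)$, so that $q=2$. For large $h_0$, Lemma~\ref{L3} shows that $w$ is a supersolution, and $w\ge h_0F(\xi_s)\ge u_0$. Hence
\begin{equation}\label{upper}
u(x,t)\le h(t),\qquad h'=ch^\nu .
\end{equation}
These two cases cover the range $p\le p_0$.

\textsc{Step} $ii)$ \emph{Grow-up.} Since $p<m+1$, we can fix $k\in(1,2]$ with $k(p-m)<1$. Take $s=2+\mu$ and $R_0$ large, and let $h_0=cR_0^{-k}$ and $t_1$ be as in Lemma~\ref{L4}. Then
$$
q=CR_0^{k(p-m)-1}\to0\qquad\text{as }R_0\to\infty,
$$
so $w$ is a subsolution. Initially it is at most $h_0$ and is supported in $|x|\le R_0+L$. Therefore $u(x,t_1+t)\ge w(x,t)$. Given a compact set $K$, we choose $R_0$ so large that also $F(\rho/R_0)\ge1/2$ on $K$. Then
\begin{equation}\label{lower}
u(x,t_1+t)\ge\tfrac12h(t)\quad\text{for }x\in K,\qquad h'=ch^\nu,
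\end{equation}
and the right-hand side tends to infinity.
\end{proof}

\section{Grow-up rate}\label{S3}

Most of the rates are already contained in \eqref{flat}--\eqref{lower}. We go through the three regions of parameters, which together give Theorems~\ref{T3}, \ref{T4} and~\ref{T5}.

\subsection{The linear case $m=p=1$}

The map $\lambda\mapsto\arcsin(\sqrt\lambda)/\sqrt{1-\lambda}$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$, so $\lambda_0$ is well defined and increases with $L$. By its definition, the positive function
$$
\varphi(x)=\begin{cases}\cos(\sqrt{1-\lambda_0}\,x),&|x|\le L,\\
\sqrt{1-\lambda_0}\,e^{-\sqrt{\lambda_0}(|x|-L)},&|x|\ge L,\end{cases}
$$
is $C^1$ and solves $\varphi''+a\varphi=\lambda_0\varphi$. The operator $\partial_x^2+a$ is self-adjoint in $L^2(\R)$, with domain $H^2(\R)$ and essential spectrum $(-\infty,0]$. As $\varphi>0$, the eigenvalue $\lambda_0$ is its largest one, and it is simple \cite[Chapter XIII]{RS}. By the spectral theorem,
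$$
e^{-\lambda_0t}u(\cdot,t)\to\frac{\int u_0\varphi}{\int\varphi^2}\,\varphi
$$
in $H^2(\R)$, hence uniformly. This proves Theorem~\ref{T4}(2).

\subsection{The supercritical case $m<p\le1$}

Inside $I$ the upper bound is \eqref{flat}. For the lower one we separate variables, as in \cite{FP}, but with the explicit profile $\phi=(1-x^2/L^2)_+^{2/m}$. The function $\phi^m$ is $C^1$ and convex near $\pm L$, so $(\phi^m)''\ge-b\phi$ for some $b>0$. Also $\phi^p\ge\phi$. Hence $\psi(t)\phi(x)$ is a subsolution if
$$
\psi'=\psi^p-b\psi^m,\qquad \psi(0)^{p-m}=2b .
$$
By Theorem~\ref{T2} it lies below $u$ after a shift in time. If $p<1$, then $\psi^p/2\le\psi'\le\psi^p$ gives $\psi\sim t^{1/(1-p)}$. If $p=1$, then $\psi^{1-m}=b(1+e^{(1-m)t})$, so $\psi\sim e^t$. This proves Theorem~\ref{T3} for $p>m$, and Theorem~\ref{T4}(1).

Outside $I$ the lower bound $ct^{1/(1-m)}$ is \eqref{lower}, since now $\nu=m$. For the upper one we modify the classical singular solution $c(t/x^2)^{1/(1-m)}$ of the fast diffusion equation. For $|x|>L$ let
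$$
W=A(1+t)^{\frac1{1-m}}\chi(x),\qquad \chi^m=1+(|x|-L)^{-\frac{2m}{1-m}} .
$$
Then $(\chi^m)''=c(|x|-L)^{-2/(1-m)}\le c\chi$. For large $A$ we thus have $W_t\ge(W^m)_{xx}$ and $W(\cdot,0)\ge u_0$. Since $W\to\infty$ as $|x|\to L$, comparison gives $u\le W$. This proves Theorem~\ref{T5}(2).

\begin{rem}\label{R}
That rate fails at $x=\pm L$. Fix a crossing profile $F$, a point $\eta$ with $F(\eta)=1/2$, and $0<\delta<L$. Let $R=\delta/\eta$ and $h'=h^m/R^2$, $h(0)=1$. Then $h(t)F((x-L+\delta)/R)$ is a subsolution for $x>L-\delta$. By Theorem~\ref{T2} and the faster rate at $x=L-\delta$, it lies below $u$ after a shift in time. Hence $\liminf_{t\to\infty} t^{-1/(1-m)}u(L,t)\ge c\,\delta^{-2/(1-m)}$, and $\delta$ is arbitrary.
\end{rem}

\subsection{The subcritical case $p\le m$}

Here $\nu=2p-m$. If $p<p_0$, then $\nu<1$, and \eqref{lower} gives $u\ge ct^{1/(m+1-2p)}$ on compact sets for large $t$. The reverse estimate is \eqref{upper} if $p<m$, and \eqref{flat} if $p=m$. This proves Theorem~\ref{T5}(1) and the rest of Theorem~\ref{T3}.

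It remains to treat $p=\frac{m+1}2>1$. In this case $\nu=1$, and \eqref{w} gives
$$
h(t)=h_0\exp\big(q^2L^2t/s^2\big).
$$
For fixed $s$ and $q$, we can make $R_0=sh_0^{m-p}/(Lq)$ as large as we wish by increasing $h_0$. If $s$ is crossing and $q<1$, we obtain a compactly supported subsolution, which by Theorem~\ref{T2} lies below $u$ after a shift in time. If $s$ is turning and $q>1$, we obtain a supersolution lying above $u_0$. Letting $q\to1$, we have, locally uniformly in $x$,
$$
\liminf_{t\to\infty}\frac{\log u}t\ge\frac{L^2}{s^2}\quad(s\text{ crossing}),\qquad
\limsup_{t\to\infty}\frac{\log u}t\le\frac{L^2}{s^2}\quad(s\text{ turning}).
$$
Let $s_*$ be the infimum of the crossing values, which depends only on $m$. By Lemma~\ref{L2}, $0<s_*<\infty$ and every $s<s_*$ is turning. Theorem~\ref{T4}(3) follows with $\beta_*=s_*^{-2}$.

\section*{Appendix: comparison and approximation}

We state the two standard facts about weak solutions that were used above.

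\emph{Comparison.} Let $\Omega$ be the line or a half-line. Suppose that $w,\overline w\ge0$ are bounded and continuous, that $w\le\overline w$ on the parabolic boundary of $\Omega\times(0,T)$, and that, weakly,
$$
w_t-(w^m)_{xx}\le f,\qquad \overline w_t-(\overline w^m)_{xx}\ge\overline f,
$$
with $f,\overline f$ bounded. The $L^1$ contraction principle \cite{HP,Va} states that
$$
\int_\Omega(w-\overline w)_+(t)\le\int_0^t\int_\Omega(f-\overline f)_+ .
$$
For $f=aw^p$ and $\overline f=a\overline w^p$, Gronwall's lemma gives $w\le\overline w$, provided that $p\ge1$ or $\overline w>0$ on $\overline I\times[0,T]$. All our supersolutions for this equation have that positivity property, and so does $u$, by Lemma~\ref{L4}.

\emph{Approximation.} Let $p>1$, and let $u$ solve \eqref{P} with $u\le N-1$ on $\R\times[0,T]$. Take smooth positive data on $[-n,n]$, constant near the ends, which converge locally uniformly to $u_0$ and whose $L^1$ and $L^\infty$ norms exceed those of $u_0$ by at most $1$. Consider the zero flux problem on $(-n,n)$ with these data and the reaction $a\min\{u,N\}^p$. By the maximum principle it is uniformly parabolic for each $n$. It therefore has a positive solution $u_n$ with $u_n^m\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ \cite{LSU}, and this regularity justifies the energy identity.

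The functions $u_n$ and their sources are bounded uniformly in $n$, so the sequence is locally equicontinuous \cite{DB,Sa}. Any limit solves the Cauchy problem with the truncated reaction, whose only solution is $u$. Hence $u_n\to u$ locally uniformly. In particular $u_n<N$ on $\overline I\times[0,T]$ for large $n$, so these $u_n$ solve the equation in \eqref{P} without truncation.

\end{document}
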